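\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{pro}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\mi}{{\mathcal I}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[The relation type of general points]{On the relation type of general points in the plane and of general codimension two perfect ideals.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction.}

The Rees algebra $\R(I)=\bigoplus_{c\ge0}I^c$ of an ideal $I=(f_1,\dots,f_n)$ in a ring $R$ is a quotient of $S=R[T_1,\dots,T_n]$. The largest $T$-degree of a minimal defining equation is the \emph{relation type} $\rt(I)$. It is the first measure of how complicated the equations of the blowup along $I$ are. In this paper we bound it from both sides, and in a wide range compute it, for the ideal of a general set of points in $\mP^2$ and for general codimension two perfect ideals in any number of variables.

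Morey and Ulrich \cite{MU} found the equations of $\R(I)$ when the Hilbert--Burch matrix of $I$ is linear and $I$ satisfies $G_d$ in $d$ variables. Among general sets of points in $\mP^2$, this covers those whose cardinality is a triangular number, and the relation type is then at most $3$. H\`a \cite{Ha} pointed out how little was known for other cardinalities, and studied the Rees algebras of truncations of $I$. Later work on nonlinear matrices treats one nonlinear column \cite{KPU1,BM}, or ideals with few generators, often through the duality of Jouanolou \cite{KPU2,Mad,KM}. Recently Cotterill, Kach Khaali and Nasrollah Nejad \cite{CKN} proved that at most ten points in the plane have relation type $1$ or $3$, and that eleven general points have relation type $5$. They ask what happens for larger configurations.

We show that the answer for general points is governed by one number. Let $I$ be the ideal of $s$ general points, let $\alpha$ be the least degree of a curve through them, and put
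\[ \nu=\dim I_\alpha=\binom{\alpha+2}{2}-s. \]
Thus $\nu$ is the distance from $s$ to the next larger triangular number.

\begin{thm}[Theorem \ref{points}]\label{intro-1}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item If $\nu\ge4$, then $\rt(I)>\max\{2,\ \log s/\log(C\nu)\}$.
\item If $q\ge3$ and $\nu\ge q^Cs^{1/q}$, then $\rt(I)\le q$. Moreover, for all $c\ge q$ the power $I^c$ equals $I^{(c)}\cap\m^{c\alpha}$ and has a linear resolution.
\end{enumerate}
In particular, $\rt(I)=q$ whenever $q\ge3$ and $q^Cs^{1/q}\le\nu\le s^{1/(q-1)}/C$.
\end{thm}

Put $\theta=\log s/\log\nu$, and let $s\to\infty$ along any sequence with $\nu\ge4$. If $\theta$ tends to a finite limit $\theta_0$ that is not an integer, then eventually
\[ \rt(I)=\lceil\theta_0\rceil. \]
If $\theta_0$ is an integer, then eventually $\rt(I)$ is $\theta_0$ or $\theta_0+1$. If $\theta\to\infty$, then $\rt(I)\to\infty$, and $\rt(I)\sim\theta$ provided that $\nu$ grows faster than every power of $\log s$. Hence every integer $q\ge3$ is the relation type of $s$ general points for infinitely many $s$. For each fixed $q\ge3$, the number of $s\le x$ with $\rt(I)>q$ has the exact order of magnitude $x^{1/2+1/q}$.

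Theorem \ref{intro-1} is a special case of the following result, which also bounds the higher syzygies. The ideal need not be generated in one degree.

\begin{thm}[Theorems \ref{lower} and \ref{upper}]\label{intro-2}
For integers $r,\Lambda\ge1$ there is a constant $C$ with the following properties. Let $I\subseteq R=\Bbbk[x_0,\dots,x_r]$ be the ideal of maximal minors of a general homogeneous $n\times(n-1)$ matrix whose entries have degrees between $e$ and $\Lambda e$, for some $e\ge1$. Let $\alpha$ be the initial degree of $I$, and $\nu=\dim I_\alpha$.
\begin{enumerate}
\item If $\nu\ge r+2$, then $\rt(I)>\max\{r,\ r\log\alpha/\log(C\nu)\}$.
\item Suppose that $q\ge r+1$, $p\ge1$ and $\nu\ge(p+q)^C\alpha^{r/q}$. Then $\rt(I)\le q$. For all $c\ge q$ the power $I^c$ equals $(I^c)^{\rm sat}\cap\m^{c\alpha}$ and has a linear resolution. The module $\operatorname{Tor}_i^S(\R(I),\Bbbk)$ lives in $T$-degrees at most $q+i-1$ for $i\le p$, and at most $q+i$ for all $i$.
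\end{enumerate}
\end{thm}

The constant depends on neither $n$ nor $e$. So for $n$ generators of one degree $\alpha$ the relation type is $\lceil r\log\alpha/\log n\rceil$, in the same asymptotic sense as above. For $r=1$ and a general rational curve, the statement on powers is a weak form of the maximal rank theorems of Hirschowitz \cite{Hi} and Ballico--Ellia \cite{BE}.

The paper is organized as follows. Section 1 proves the lower bound by taking polar parts of rational functions. The upper bound is proved by specialization. The special matrices that we use do not present ideals, so we follow the hypercohomology of tensor powers of the presentation. Section 2 shows that its higher cohomology vanishes in a long range of negative twists. Section 3 is the heart of the paper. It shows that each further tensor factor divides, by roughly $\nu^{1/r}$, the degree from which all sections are products of generators. Section 4 deduces the theorems. The use of regularity, and of tensor powers to control Koszul cohomology, goes back to Mumford, Green and Lazarsfeld; see \cite[\S1.8]{La}. Simulating a column of large degree by a path of columns of small degree is the familiar linearization trick.

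Throughout, $\Bbbk$ is algebraically closed of characteristic $0$, and $\m$ is the homogeneous maximal ideal of $R$. The symbol $O(1)$ denotes a constant depending only on $r$ and $\Lambda$.

\section{Equations of small degree}

A \emph{type} is a list of row degrees $a_i$ and column degrees $e_j$ with $\min a_i=0$ and $e\le e_j-a_i\le\Lambda e$. Its \emph{index} is the number of rows minus the number of columns. A matrix of this type is a two-term complex on $\mP^r$,
\[ \C=\Big[F_1=\bigoplus\calo(-e_j)\xrightarrow{\ \varphi\ }F_0=\bigoplus\calo(-a_i)\Big]. \]
We identify the rows with the generators of $F_0$, and write each column as a combination of rows. We write $F_0=(V\otimes\calo)\oplus W$, where $V$ is spanned by the rows of degree $0$. The type in Theorem \ref{intro-2} has $n$ rows, index $1$ and $\dim V=\nu$, and
\[ (n-1)e\le\alpha\le(n-1)\Lambda e. \]

\begin{lemma}\label{bertini}
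For a general matrix of index $1$, the ideal $I$ has codimension two, $V=I_\alpha$, and $\Sym^c\C$ is a resolution of $\mi^c:=\widetilde{I^c}(c\alpha)$ for every $c$.
\end{lemma}

\begin{proof}
The columns are general sections of base point free line bundles on $\mP(F_0)$, so they cut out a smooth scheme of dimension $r$. Its fibres over $\mP^r$ are nonempty linear spaces, so it is connected. The relative spectrum of $\Sym(\coker\varphi)$ is the union of the zero section and a ${\mathbb G}_m$-bundle over this scheme. It is defined by $n-1$ equations in a smooth variety of dimension $r+n$. It is therefore an irreducible, generically reduced local complete intersection of dimension $r+1$, and so it is integral. Hence the Koszul complex of the columns is acyclic, and its strands $\Sym^c\C$ resolve torsion-free sheaves of rank one. The Hilbert--Burch theorem gives the rest.
\end{proof}

A \emph{path} of length $L$ from a row $t_0$ to a row $t_L$ consists of intermediate rows $t_1,\dots,t_{L-1}$ and of the columns $f_lt_l-g_lt_{l-1}$, for $1\le l\le L$. Here $f_l$ and $g_l$ are products of linear forms, of the degrees prescribed by the type. Put $F=\prod f_l$ and $G=\prod g_l$. Then
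\begin{equation}\label{path}
\sum_l f_1\cdots f_{l-1}\,g_{l+1}\cdots g_L\,(f_lt_l-g_lt_{l-1})=Ft_L-Gt_0.
\end{equation}
If $t_0$ and $t_L$ have degree $0$, then $F$ and $G$ are arbitrary products of $D$ linear forms, where $Le\le D\le L\Lambda e$.

\begin{thm}\label{lower}
Part (1) of Theorem \ref{intro-2} holds.
\end{thm}

\begin{proof}
Since $\nu\ge r+2$, a basis of $I_\alpha$ is algebraically dependent. A relation of least degree among its elements is a minimal equation of $\R(I)$, because $\alpha$ is the initial degree. So it suffices to show that there is no relation of degree $c$ if $c\le r$ or $(C\nu)^c\le\alpha^r$. This is an open condition on the matrix.

Join one row of $V$ to the other $\nu-1$ by paths of nearly equal lengths, using each row of $W$ once as an intermediate row. This uses all $n-1$ columns. By \eqref{path}, the minors belonging to $V$ are proportional to $1,h_1,\dots,h_{\nu-1}$. Here $h_i=G_i/F_i$, and $F_i,G_i$ are products of $D_i$ linear forms, with
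\[ D_i\ge D:=e\lfloor(n-1)/(\nu-1)\rfloor\ge\alpha/(2\Lambda\nu). \]
Take all these linear forms general. For a set $J$ of at most $r$ indices, let $Z_J\ne\emptyset$ be the common zero set of the $F_i$ with $i\in J$. We claim that no nonzero polynomial of degree at most $c-|J|$ in the $h_i$, $i\notin J$, vanishes identically on $Z_J$. The case $J=\emptyset$ proves the theorem.

Suppose that such a polynomial $P$ vanishes on $Z_J$, and that $|J|<r$. Then $P$ involves some $h_i$. Divide $P$ by the highest power of $h_i$ occurring in it, and restrict to $Z_{J\cup\{i\}}$, where $1/h_i$ vanishes. We find that the leading coefficient of $P$ in $h_i$ vanishes on $Z_{J\cup\{i\}}$. So we may assume that $J=\{1,\dots,r\}$ and $k:=c-r\ge1$.

For this $J$ the claim is an open condition on the linear forms, as long as $Z_J$ is finite, reduced and disjoint from the zeros of the other $F_i$. By the theorem of Bose and Chowla \cite{BC}, for each prime $m$ there are $m$ integers in $[0,m^k)$ whose $k$-fold sums are distinct. Choosing $\nu\le m\le2\nu$ and translating, we get $\nu-1$ integers in $[0,(2\nu)^k)$ whose sums of at most $k$ terms are distinct. Put $b=\lfloor D/(rk)\rfloor$. For large $C$, the inequality $(C\nu)^{k+r}\le\alpha^r$ gives $b^r>(2\nu)^k$. Writing our integers in base $b$ gives vectors $v_i\in[0,b)^r$. Their sums of at most $k$ terms are distinct and have all coordinates less than $D$.

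Now take $F_i=x_i^{D_i}-x_0^{D_i}$ for $i\le r$. For $i>r$ take $F_i=x_0^{D_i}$ and $h_i=(x_1/x_0,\dots,x_r/x_0)^{v_i}$. Then $Z_J$ is a grid with sides at least $D$. The monomials of degree at most $k$ in these $h_i$ are distinct monomials with all exponents less than $D$, so they are independent on the grid.
\end{proof}

\section{Cohomology of the tensor powers}

Complexes are bounded and indexed homologically. The shift $[1]$ raises positions by one, and $\bH^i$ is hypercohomology. A complex is \emph{built from} a list of complexes if it is obtained from them by finitely many extensions in the derived category. Vanishing of $\bH^i$ passes to such extensions. In a family of complexes of vector bundles, the vanishing of $\bH^i(E(t))$ for all $t\ge t_0$ is an open condition in the cases we use, since the terms of $E$ make it automatic for large $t$.

We shall use that the tensor product of an $m$-regular and an $m'$-regular vector bundle is $(m+m')$-regular \cite[\S1.8]{La}. We shall also use a standard dimension count. If a coherent sheaf on $\mP^r$ has all fibres of dimension at most $\kappa$, then it is generated by $\kappa+r$ twisted sections, each chosen generally in a space of sections that generates it.

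\begin{lemma}\label{reg}
The following hold on any projective space of dimension at most $r$.
\begin{enumerate}
\item Let $E$ be a complex of vector bundles with $\bH^i(E(t))=0$ for $i\ge i_0$ and $t\ge-M$. Let $\Theta$ be a complex of $m$-regular vector bundles in nonnegative positions. Then $\bH^i(E\otimes\Theta(t))=0$ for $i\ge i_0$ and $t\ge m+r-M$.
\item Let $\bigoplus\calo(-e_j)\to G$ be a surjection of vector bundles, with $e_j\ge0$ and kernel $K$ of rank $\kappa\ge1$. If $G^*$ is $\gamma$-regular and $\gamma\ge0$, then $K$ is $\big((\kappa-1)\gamma+\sum e_j+\deg G\big)$-regular. In particular, if $G=\bigoplus\calo(-a_i)$ with $a_i\ge0$, then $K$ is $(\sum e_j)$-regular.
\item A general matrix with $g$ rows and at least $g+rh$ columns, where $h\ge1$ and the degrees are taken from a type, is surjective. Its kernel is $(g/h+r+1)\Lambda e$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
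For (1), an $m$-regular sheaf has a resolution of length at most $r$ whose $k$-th term is a sum of copies of $\calo(-m-k)$. For (2), the dual sequence shows that $K^*$ is $\gamma$-regular, and $K=\bigwedge^{\kappa-1}K^*\otimes\det K$. For (3), specialize to a block diagonal matrix with at most $h$ blocks, each having at most $\lceil g/h\rceil$ rows and $r$ more columns than rows. Make the remaining columns zero and apply (2).
\end{proof}

\begin{pro}\label{range}
There is $C_0=O(1)$ such that a general matrix $\C$ on $\mP^r$ with index $u\ge1$ and $n'\ge C_0u$ rows satisfies
\[ \bH^i(\C^{\otimes c}(t))=0\qquad\text{for }0\le c\le r,\quad i>r-c,\quad t\ge-n'e/(C_0u). \]
\end{pro}

\begin{proof}
It suffices to construct one such matrix. A \emph{fan} of length $L$ has rows $y$ and $t_{j,l}$, for $1\le j\le r$ and $1\le l\le L$. We put $t_{j,0}=y$ and arrange the rows so that their degrees do not decrease with $l$. The columns are
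\[ h_{j,l}\,(f_lt_{j,l}-g_{j,l}t_{j,l-1}). \]
Here $\deg f_l=e$, the type prescribes the degrees of $g_{j,l}$ and $h_{j,l}\ne0$, and all the forms are general. Let $a$ be the degree of $y$. The assignment
\[ y\mapsto f_1\cdots f_L,\qquad t_{j,l}\mapsto g_{j,1}\cdots g_{j,l}f_{l+1}\cdots f_L \]
defines a map from the fan to $\calo(Le-a)$. It is surjective: where some $f_l$ vanishes, at most $r-1$ of the $g_{j,l}$ do, so some $t_{j,L}$ has nonzero image. Its kernel is a two-term complex of vector bundles that is exact off the hypersurface $\prod f_l\prod h_{j,l}=0$. By the Koszul complex of the surjection, both terms of the kernel are $(r+1)(L+\Lambda)e$-regular.

Put $\kappa=u+r^2+r$ and $L_k=(4r+6)^kL_0$. For $1\le k\le r$, let $\Gamma_k$ be the direct sum of $\kappa$ fans of length $L_k$. These use $O(1)uL_0$ rows. So for large $C_0$ there is room for them, with $L_0\ge\max\{r\Lambda,\ n'/(C_0u)\}$. On the other rows put a square diagonal matrix of general forms. There remain $r\kappa-u$ columns, which we choose generally.

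At each point at most $r$ of our general forms vanish, and each occurs in at most $r$ columns. So in $Q_k=\C/\Gamma_k$ the fan columns and diagonal columns have corank at most $(r-1)\kappa+r^2$ everywhere. The remaining columns number $r$ more than this, so $Q_k$ is surjective. Thus $Q_k\simeq K_k[1]$ for a vector bundle $K_k$. Let $\tau_k\subseteq\Gamma_k$ be the direct sum of the kernels above. It is exact off a hypersurface $\Delta_k$, and $\Delta_1,\dots,\Delta_r$ meet properly.

Now filter the $k$-th factor of $\C^{\otimes c}$ by $\tau_k\subseteq\Gamma_k\subseteq\C$, for $k=1,2,\dots$ in turn, stopping whenever a line bundle appears. We see that $\C^{\otimes c}$ is built from complexes
\[ P_1\otimes\cdots\otimes P_c\qquad\text{and}\qquad P_1\otimes\cdots\otimes P_{k-1}\otimes\calo(L_ke-a)\otimes\C^{\otimes(c-k)}, \]
where each $P_l$ is $\tau_l$ or $Q_l$, and $a\le\Lambda e$. Suppose that a complex of the first kind has $b$ factors $\tau_l$. Its homology sheaves lie in positions at least $c-b$ and have dimension at most $r-b$. So its twists have $\bH^i=0$ for $i>r-c$. The terms of a complex of the second kind have regularity at most
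\[ \big(4(r+1)L_{k-1}+r\Lambda-L_k\big)e\le-L_0e. \]
So its twists by $t\ge-L_0e$ have $\bH^i=0$ for $i>0$.
\end{proof}

\section{Asymptotic behaviour of the powers}

An \emph{arrow} is a two-term complex of vector bundles $Z=[N_Z\to V_Z\otimes\calo]$, in positions $1$ and $0$. Suppose that the part $F_1\to W$ of a matrix $\C$ is surjective, with kernel $N$. Then the arrow
\[ X=[N\to V\otimes\calo] \]
is a subcomplex of $\C$ and is quasi-isomorphic to it. For two arrows put $Z*Z'=[N_Z\otimes N_{Z'}\to V_Z\otimes V_{Z'}\otimes\calo]$. Factoring this map through $V_Z\otimes N_{Z'}$ gives an exact triangle
\begin{equation}\label{star}
Z\otimes N_{Z'}\longrightarrow Z*Z'\longrightarrow V_Z\otimes Z',
\end{equation}
whose second map is the identity in position $0$.

Let $E$ be a tensor product of arrows, let $E_0$ be its term in position $0$, and put $E_+=E/E_0$. For $m\ge0$ we call $E$ \emph{$m$-complete} if $\bH^i(E_+(t))=0$ for all $i\ge0$ and $t\ge m$. Equivalently, for all $t\ge m$ the map $H^0(E_0(t))\to\bH^0(E(t))$ is surjective and $\bH^i(E(t))=0$ for $i\ge1$. This is an open condition. We shall study the complexes
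\[ E_{j,c}(X)=X^{*j}\otimes X^{\otimes(c-1)}. \]
Those with $j=1$ control the powers of $I$, and the others control the equations and syzygies of $\R(I)$.

For the rest of this section we assume the hypotheses of Theorem \ref{intro-2}(2), with $C$ large. Put $\ell=p+q$, and write $a\lesssim b$ if $a\le\ell^{O(1)}b$. The implied exponents will not depend on $C$.

For $1\le c\le q$, call a type \emph{$c$-admissible} if it has index $1+2r(q-c)$ and arises from the given type by deleting some columns and at most $(q-c)n/2q$ rows, of which at most $(q-c)\nu/2q$ have degree $0$. The given type is $q$-admissible. Since $n\ge\nu\ge\ell^C$, a general matrix of an admissible type on $\mP^d$, $d\le r$, has the following two properties.
\begin{itemize}
\item By Proposition \ref{range}, $\bH^i(\C^{\otimes c}(t))=0$ for $c\le d$, $i>d-c$ and $t\ge-M$. Here $M=ne/\ell^{C_1}$, with $C_1=O(1)$.
\item By Lemma \ref{reg}(3) with $h=\lfloor\nu/4r\rfloor$, the map $F_1\to W$ is surjective and $N$ is $\rho$-regular. Here $\rho$ is an integer with $\Lambda e\le\rho\le O(1)ne/\nu$.
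\end{itemize}
Define
\[ \mu=\lceil(\ell\rho)^{1/(q-r)}\rceil,\qquad\sigma_i=\lceil\ell\rho/\mu^i\rceil,\qquad\beta=r+2\Lambda,\qquad\lambda=r\beta\mu. \]
Then $\sigma_0=\ell\rho$, $\sigma_{q-r}=1$ and $\sigma_{i-1}\le\mu\sigma_i$. Since $ne\le2\alpha$, the hypothesis $\nu\ge\ell^C\alpha^{r/q}$ gives
\begin{equation}\label{small}
\binom{\lambda+r}{r}\lesssim(\alpha/\nu)^{r/(q-r)}\le\ell^{-C}\nu.
\end{equation}

\begin{pro}\label{main}
Let $0\le d\le r$ and $0\le i\le q-r$, with $c=d+i\ge1$. For a general matrix of a $c$-admissible type on $\mP^d$ and $1\le j\le p+1$, the complex $E_{j,c}(X)$ is $d\beta\sigma_i$-complete. If $i=q-r$, it is $0$-complete.
\end{pro}

\begin{proof}
The case $d=0$ is trivial. If $i=0$ and $d\ge1$, the claim holds because all terms of $E_{j,c}(X)$ are $\ell\rho$-regular. So let $d,i\ge1$, and use induction on $c$. Put $\sigma=\sigma_i$. Put $m=r(\sigma-1)$ if $\sigma\le e$, and $m=d\beta\sigma$ if $\sigma>e$. It suffices to find one matrix, with $F_1\to W$ surjective, for which the $E_{j,c}(X)$ are $m$-complete.

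{\bf Step 1: a block $T$.} Let $u$ be the index of our type. Put $h=\lceil4\Lambda\ell^{C_1}\rceil$ and $v=u+3r+rh$, so that $v\lesssim1$. Put $y_k=x_k^\sigma$. Let $U$ be the span of the monomials of degree $\lambda$ in $y_0,\dots,y_d$, and let $w=\dim U$. Mark $vw$ rows of degree $0$ and identify them with the monomial basis of $U^{\oplus v}$. They span a bundle $B_0$ with a natural surjection
\[ \varepsilon:B_0\to\calo(\lambda\sigma)^{\oplus v}. \]
We shall define a matrix $T$ containing the marked rows, an arrow $B=[B_1\to B_0]$, and a map $B\to T$ that is the identity on $B_0$.

\emph{Case 1: $\sigma\le e$.} The linear syzygies of $\m^\lambda$, pulled back by $(y_0:\cdots:y_d)$, show that $(\ker\varepsilon)(\sigma)$ is globally generated. So we can choose $v(w-1)+r$ columns that generate $\ker\varepsilon$. Let $T=B$ be the resulting matrix. It has index $u_T=v-r$, cokernel $\calo(\lambda\sigma)^{\oplus v}$, and a kernel $K_T$ of rank $r$. The dual of $\ker\varepsilon$ is $\lambda\sigma$-regular, and $\deg\ker\varepsilon=-v\lambda\sigma$. By Lemma \ref{reg}(2), the regularity of $K_T$ is at most the sum of the column degrees of $T$.

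\emph{Case 2: $\sigma>e$.} For each monomial $z\ne y_0^\lambda$ in each copy of $U$, choose $k\ge1$ with $y_k\mid z$, and put $z'=zy_0/y_k$. Join $z'$ to $z$ by a path of length $\lceil\sigma/e\rceil$, with its own intermediate rows and general linear forms. Let $T$ be the resulting matrix, of index $u_T=v$. Let $B$ have the columns $F_zz-G_zz'$ given by \eqref{path}. Their degrees satisfy $\sigma\le D_z\le2\Lambda\sigma$.

In both cases $T$ has corank at most $u_T+r$ at every point, and corank at most $r$ once the marked rows are deleted. In Case 2 this is because $T$ is triangular and at most $r$ of the entries $f_l$ vanish at a point.

Since $\sigma\le\ell\rho$, the numbers of rows and columns of $T$ are $\lesssim wn/\nu\lesssim\ell^{-C}n$, by \eqref{small}. If $\nu<n/4$, we take the intermediate rows of positive degree. Whether or not $\nu<n/4$, the number of rows of degree $0$ in $T$ is then $\lesssim\ell^{-C}\nu$.

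{\bf Step 2: the special matrix.} Set aside $u_T+2r$ \emph{extra} columns. The rows and columns still unused form a $(c-1)$-admissible type, of index $u+2r$. Let $\C'$ be a general matrix of that type, with arrow $X'$. Let $\C$ be $\C'\oplus T$ together with general extra columns.

By the corank bound, $\C/\C'$ is surjective, so $\C/\C'\simeq K_0[1]$ for a vector bundle $K_0$. It follows that $F_1\to W$ is surjective, and that $X/X'$ is an arrow quasi-isomorphic to $K_0[1]$. By Lemma \ref{reg}(2), the bundles $K_0$, $N/N'$, $N'$ and $N$, and $K_T$ in Case 1, are all $\delta$-regular for some $\delta\lesssim\ell^{-C}ne$. For large $C$ we therefore have
\begin{equation}\label{room}
(\ell+r)\delta+r\le M/2.
\end{equation}

Next, $\C/B_0\simeq K_1[1]$ for an $M/2$-regular vector bundle $K_1$. This is an open condition, so we may check it on a specialization. Let $2r$ of the extra columns be supported on the unmarked rows of $T$, and the others on the rows of $\C'$. Then $\C/B_0$ is the direct sum of two matrices. The first is surjective, with $\delta$-regular kernel. The second is general and has at least $rh$ more columns than rows, so Lemma \ref{reg}(3) applies to it.

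All the generality conditions that we impose, here and in Step 4, are nonempty open conditions on one irreducible space. That space parametrizes $\C'$, the linear forms of Case 2, and the extra columns. So the conditions can be met together.

{\bf Step 3: a vanishing statement.} Let $Z$ be a tensor product of at least $d$ arrows, each a $*$-product of one or more copies of $X$ and $X'$. We also allow further factors $N$ and $N'$, with at most $\ell$ copies of $X,X',N,N'$ in all. We claim that for every $M/2$-regular vector bundle $K$,
\begin{equation}\label{van}
\bH^b(Z\otimes K(t))=0\qquad\text{for }b\ge1,\ t\ge0.
\end{equation}
Indeed, use \eqref{star} and the triangle $X'\to X\to K_0[1]$. They show that $Z\otimes K$ is built from complexes $\C'^{\otimes k}\otimes\Theta[d-k]$ with $k\le d$. Here $\Theta$ lies in nonnegative positions and has $((\ell+r)\delta+M/2)$-regular terms. Now \eqref{van} follows from the vanishing for $\C'^{\otimes k}$, Lemma \ref{reg}(1) and \eqref{room}.

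Taking $K=\calo$, we see that only the surjectivity in the definition of completeness remains to be proved.

{\bf Step 4: the complex $E'\otimes X$, where $E'=E_{j,c-1}(X')$.} By induction $E'$ is $\lambda\sigma$-complete, because $d\beta\sigma_{i-1}\le\lambda\sigma$. Also by induction, its restriction to the hyperplane $H=\{x_0=0\}$ is $(d-1)\beta\sigma$-complete. We claim that
\begin{equation}\label{block}
H^0(E'_0\otimes B_0(t))\to\bH^0(E'\otimes B(t))\quad\text{is surjective for }t\ge m.
\end{equation}

In Case 1, \eqref{van} with $K=K_T$ shows that $\varepsilon$ embeds the target of \eqref{block} in $\bH^0(E'(\lambda\sigma+t))^{\oplus v}$. For $t\ge r(\sigma-1)$, every monomial of degree $\lambda\sigma+t$ is divisible by a monomial of $U$. Since $E'$ is $\lambda\sigma$-complete, the composite map is surjective, and \eqref{block} follows.

In Case 2 we show that $E'\otimes B$ is $m$-complete. This is an open condition, and $E'$ does not involve the linear forms of $T$. So we may keep $E'$ fixed and specialize $B$ to
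\[ F_z=x_0^{D_z},\qquad G_z=x_0^{D_z-\sigma}y_k. \]
Then $B$ is injective, and $\varepsilon$ maps its cokernel onto $\calo(\lambda\sigma)^{\oplus v}$. Let $\tau$ be the kernel of this map.

Work in one copy of $U$, and filter $B$ by the degree $l$ of $z$ in $y_1,\dots,y_d$. The image under $\varepsilon$ of the $l$-th step is $y_0^{\lambda-l}\calo(l\sigma)$. So $\tau$ is filtered by the kernels of the surjections
\[ \bigoplus_z\calo/(x_0^{D_z})\longrightarrow\big(\calo/(x_0^\sigma)\big)(l\sigma),\qquad1\le l\le\lambda, \]
given by the monomials of degree $l$ in $y_1,\dots,y_d$. Filter further by the powers $x_0^b$. For $b\ge\sigma$ we get copies of $\calo_H(-b)$, with $b<2\Lambda\sigma$. For $b<\sigma$ we get the sheaf of syzygies of these monomials on $H$, twisted by $-b$. The linear resolution of $(y_1,\dots,y_d)^l$ resolves that sheaf by sums of $\calo_H(-k\sigma)$ with $1\le k<d$. Thus $B$ is built from $\calo(\lambda\sigma)$ and from complexes $\calo_H(-b)[k]$ with $k\ge0$ and $0\le b\le\beta\sigma$.

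The two induction hypotheses now show that $E'_+\otimes B(t)$ has no hypercohomology in nonnegative degrees for $t\ge d\beta\sigma$. The same holds for $E'_0\otimes B_1(t)[1]$, because $t\ge D_z$. These two complexes build $(E'\otimes B)_+(t)$, so \eqref{block} holds in Case 2 as well.

In both cases $B\to T$ gives a map $B\to X$. By \eqref{van} with $K=K_1$, the map $\bH^0(E'\otimes B_0(t))\to\bH^0(E'\otimes X(t))$ is surjective. It factors through $\bH^0(E'\otimes B(t))$. Hence \eqref{block} shows that $E'\otimes X$ is $m$-complete.

{\bf Step 5: replacing $X'$ by $X$.} Consider the complexes
\[ E=(Z_1*\cdots*Z_j)\otimes Z_{j+1}\otimes\cdots\otimes Z_{j+c-2}\otimes X,\qquad Z_k\in\{X',X\}. \]
We show that they are all $m$-complete, by induction on $j$ and on the number of $Z_k$ equal to $X$. If that number is zero, this is Step 4. Otherwise, changing one $Z_k$ from $X$ to $X'$ gives an $m$-complete subcomplex. The quotient $\bar E$ has $Q=X/X'$ in that place. It suffices to show that $H^0(\bar E_0(t))\to\bH^0(\bar E(t))$ is surjective for $t\ge m$.

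If $k>j$ or $j=1$, then $\bar E\simeq Z\otimes K_0[1]$, where $Z$ is a product of $c-1\ge d$ arrows. So $\bH^0(\bar E(t))=0$ by \eqref{van}. Otherwise $\bar E=(Q*Z')\otimes Z$, where $Z'$ is a $*$-product of length $j-1$ and $Z$ is a product of $c-1$ arrows. By \eqref{van}, $\bH^0(Q\otimes N_{Z'}\otimes Z(t))=0$. So \eqref{star} embeds $\bH^0(\bar E(t))$ in $V_Q\otimes\bH^0(Z'\otimes Z(t))$. By induction on $j$, the space $H^0(\bar E_0(t))$ maps onto the latter. This completes the induction, and taking all $Z_k=X$ proves the proposition.
\end{proof}

\section{The defining equations and their syzygies}

\begin{thm}\label{upper}
Part (2) of Theorem \ref{intro-2} holds.
\end{thm}

\begin{proof}
Let $X$ be the arrow of a general matrix, and put $Y=V\otimes\calo$. Let $\D$ be the cone of the inclusion $Y\to X$. It is $X\oplus Y[1]$ as a graded sheaf, and $\D\simeq N[1]$. Taking $\Sym^b$ and using Lemma \ref{bertini}, we get exact sequences
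\begin{equation}\label{kos}
0\to\textstyle\bigwedge^bN\to\bigwedge^bV\otimes\calo\to\bigwedge^{b-1}V\otimes\mi\to\cdots\to V\otimes\mi^{b-1}\to\mi^b\to0.
\end{equation}
We first note that
\begin{equation}\label{coh}
H^k(\mi^c(t))=0\qquad\text{for }k\ge1,\quad k+c>r,\quad t\ge-r.
\end{equation}
For $c\le r$ this follows from Proposition \ref{range}, since $\Sym^c\C$ is a direct summand of $\C^{\otimes c}$. For $c>r$ it follows from \eqref{kos} by induction on $c$.

Let $Z_{i,c}$ be the kernel of the Koszul map $\bigwedge^iV\otimes\mi^c\to\bigwedge^{i-1}V\otimes\mi^{c+1}$, so that $Z_{0,c}=\mi^c$. Chasing through \eqref{kos} with \eqref{coh} shows that
\begin{equation}\label{high}
\textstyle\bigwedge^{i+1}V\otimes H^0(\mi^{c-1}(t))\to H^0(Z_{i,c}(t))\quad\text{is surjective for }c>q,\ i\ge0,\ t\ge0.
\end{equation}
We claim that in addition
\begin{equation}\label{low}
\textstyle\bigwedge^{i+1}V\otimes\Sym^{q-1}V\otimes R_t\to H^0(Z_{i,q}(t))\quad\text{is surjective for }0\le i\le p,\ t\ge0.
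\end{equation}

To prove this, let $G_{b,c}(X)$ be the subcomplex of $\D^{\otimes b}[c-b]$ spanned by the tensor products having at least $c$ factors $X$. It is zero if $c>b$. Sorting by the last factor gives, for $c\ge2$, exact sequences
\[ 0\to G_{b-1,c-1}(X)\otimes X\to G_{b,c}(X)\to G_{b-1,c}(X)\otimes Y\to0. \]
Moreover $G_{b,1}(X)$ is the kernel of the projection $\D^{\otimes b}[1-b]\to Y^{\otimes b}[1]$, so $G_{b,1}(X)\simeq X^{*b}$. All of this is natural in the arrow, and applies to the subarrow $Y=[0\to V\otimes\calo]$. Put $b=q+i$. It follows that $G_{b,q}(X)/G_{b,q}(Y)$ is built from the complexes $E_{j,q}(X)_+$ with $j\le i+1$. By Proposition \ref{main} with $d=r$, the map
\[ \bH^0(G_{b,q}(Y)(t))\to\bH^0(G_{b,q}(X)(t)) \]
is therefore surjective for $t\ge0$.

Now take invariants under the symmetric group on the $b$ factors. The invariant part of $G_{b,q}(X)$ is quasi-isomorphic to the complex $\bigwedge^iV\otimes\mi^q\to\cdots\to\mi^b$, with its first term in position $0$. So the target becomes $H^0(Z_{i,q}(t))$. In the same way, the source becomes the tensor product of $R_t$ with the Koszul cycles in $\bigwedge^iV\otimes\Sym^qV$. These cycles are boundaries, which proves \eqref{low}.

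Taking $i=0$ in \eqref{low} and \eqref{high} gives
\[ (I^c)_{c\alpha+t}=H^0(\mi^c(t))\qquad\text{for }c\ge q,\ t\ge0. \]
That is, $I^c=(I^c)^{\rm sat}\cap\m^{c\alpha}$. The sheaf $\mi^c$ is $0$-regular by \eqref{coh}, so $I^c$ has a linear resolution.

Finally, consider the Koszul complex of $\R(I)$ on the variables $T_k$ that belong to $V$. A cycle in $\bigwedge^iV\otimes I^c$ is a section of some $Z_{i,c}(t)$ with $t\ge0$. By \eqref{high} it is a boundary if $c>q$, and by \eqref{low} it is a boundary if $c=q$ and $i\le p$. So the $i$-th homology vanishes in $T$-degrees greater than $q+i$, and also in $T$-degree $q+i$ if $i\le p$. These bounds persist when we adjoin the other variables $T_k$ and the variables $x_k$, one at a time, since all of them have $T$-degree at most $1$. This gives the bounds on $\operatorname{Tor}^S_i(\R(I),\Bbbk)$. The case $i=1$ says that $\rt(I)\le q$.
\end{proof}

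We now return to points in the plane.

\begin{thm}\label{points}
Theorem \ref{intro-1} holds.
\end{thm}

\begin{proof}
Write $s=\binom{\alpha+1}{2}+k$ with $0\le k\le\alpha$, so that $\nu=\alpha+1-k$. The resolution of the ideal of $s$ general points is classical (see \cite{GM} and \cite[\S1]{Ha}). There are $\nu$ generators of degree $\alpha$ and $\max\{0,2k-\alpha\}$ of degree $\alpha+1$. There are $k$ syzygies of degree $\alpha+2$ and $\max\{0,\alpha-2k\}$ of degree $\alpha+1$. Hence every entry of the Hilbert--Burch matrix has degree $1$ or $2$.

The matrices of this type whose minors have codimension two form an irreducible variety, which dominates the Hilbert scheme of $s$ points. So a general set of points comes from a general matrix, and Theorem \ref{intro-2} applies with $r=\Lambda=2$ and $e=p=1$. We have $\alpha^2\le2s$ always, and $s\le\alpha^2$ when $\nu\ge4$. Also $(I^c)^{\rm sat}=I^{(c)}$. The theorem follows after enlarging $C$.
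\end{proof}

{\bf Remark:} Under the hypothesis of Theorem \ref{intro-1}(2), the vanishing \eqref{coh} gives
\[ \dim(I^c)_t=\binom{t+2}{2}-s\binom{c+1}{2}\qquad\text{for }c\ge q,\ t\ge c\alpha. \]
Since the resolution of $I^c$ is linear, this determines all its Betti numbers.

Two things are left open. When $\nu$ is close to $s^{1/q}$, our bounds do not decide between $q$ and $q+1$. When $\nu$ is smaller than a certain power of $\log s$, we prove only the lower bound. Both should be governed by the rank of the maps $\Sym^cI_\alpha\to(I^{(c)})_{c\alpha}$, and we close with the following question.

{\bf Question:} For general points in $\mP^2$ with $\nu$ larger than an absolute constant, do these maps have maximal rank for every $c$?

\end{document}
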